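\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
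\DeclareMathOperator{\Mod}{Mod}
\let\mod\relax
\DeclareMathOperator{\mod}{mod}

\newcommand{\D}{{\operatorname{D}}}
\newcommand{\abs}{{\mathrm{abs}}}
\newcommand{\bd}{{\mathrm{b}}}
\newcommand{\sg}{{\mathrm{sg}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\sHom}{{\mathcal{H}om}}
\newcommand{\mfa}{{\mathfrak{a}}}
\newcommand{\mfm}{{\mathfrak{m}}}
\newcommand{\mfp}{{\mathfrak{p}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bt}{{\mathbf{t}}}
\newcommand{\kos}{{/\!\!/}}
\newcommand{\define}[1]{{\textbf{#1}}}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\newcommand{\sira}{\xra{\sim}}
\newcommand{\sra}{\twoheadrightarrow}
\newcommand{\hra}{\hookrightarrow}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

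\numberwithin{equation}{section}

\title[Faithfulness and finite representation type]{Unbounded
  derived categories of small and big modules: Faithfulness and
  finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Positselski and Schn\"urer asked whether the functor from the
  unbounded derived category of finitely generated modules to
  that of all modules is faithful for a quasi-Frobenius ring, and
  in particular for the dual numbers. We show that the answer is
  governed by representation type. For a Gorenstein ring that is
  module-finite over a commutative noetherian ring, the functor
  is faithful if and only if all completions have finite
  Cohen--Macaulay type. Thus it is faithful for a self-injective
  artin algebra exactly when the algebra is
  representation-finite, and its analogue for a Gorenstein
  quasi-projective complex scheme is faithful exactly when all
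  singularities are of type ADE. Beyond the Gorenstein case, we
  prove faithfulness for syzygy-finite artin algebras and for
  quasi-projective surfaces with rational singularities, and we
  show that it fails for every noetherian scheme with a
  non-closed singular point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $R$ be a left noetherian ring. Unbounded complexes of
finitely generated $R$-modules can be compared in two derived
categories, and these are related by the natural functor
\begin{equation*}
  F \colon \D(\mod(R)) \ra \D(\Mod(R)).
\end{equation*}
On bounded above complexes, $F$ is classically known to be fully
faithful. Positselski and Schn\"urer \cite{PS} studied the
unbounded case. They proved that $F$ is fully faithful if $R$ has
finite left global dimension, and that it is not full if $R$ is
quasi-Frobenius of infinite global dimension. They left open
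whether $F$ is faithful in the latter case, even for
$R=\bC[\epsilon]/(\epsilon^2)$ \cite[Section~3]{PS}. In concrete
terms the question is this: if a morphism between complexes of
finitely generated modules factors up to homotopy through an
acyclic complex, can that complex be chosen with finitely
generated terms? We know of no example in the literature where
$F$ is not faithful, nor of a ring of infinite global dimension
for which it was shown to be faithful.

Both behaviors occur, and what separates them is representation
type. Let $R$ be a module-finite algebra over a commutative
noetherian ring $k$, and assume that $R$ has finite injective
dimension over itself on both sides. Our main result
(Theorem~\ref{t:main}) is that the following conditions are
equivalent.
\begin{enumerate}
\item The functor $F$ is faithful.
\item Any two objects of $\D(\mod(R))$ that become isomorphic in
  $\D(\Mod(R))$ are isomorphic.
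\item For every maximal ideal $\mfm$ of $k$, the completion
  $\widehat R_\mfm$ has only finitely many indecomposable maximal
  Cohen--Macaulay modules up to isomorphism.
\end{enumerate}
In particular, for a quasi-Frobenius ring that is an artin
algebra, $F$ is faithful if and only if the ring has finite
representation type (Corollary~\ref{c:self-injective}). So $F$ is
faithful for $\bC[\epsilon]/(\epsilon^2)$ and $\bZ/4\bZ$, and it
is not faithful for $\bC[x,y]/(x^2,y^2)$. Over the last ring
there is even a complex of finite-dimensional modules that is
isomorphic to its cohomology in $\D(\Mod(R))$ but not in
$\D(\mod(R))$ (Remark~\ref{r:formal}).

The same theorem applies to the functor
\begin{equation*}
  F \colon \D(\coh(X)) \ra \D(\Qcoh(X))
\end{equation*}
for a finite-dimensional noetherian Gorenstein scheme $X$ with
enough vector bundles. If $X$ is Gorenstein and quasi-projective
over $\bC$, then $F$ is faithful if and only if all singularities
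of $X$ are simple hypersurface singularities
(Corollary~\ref{c:ADE}). This gives a characterization of the ADE
singularities that mentions nothing but the inclusion of coherent
sheaves into quasi-coherent sheaves.

The main result combines a positive and two negative results, of
which the first two also apply to rings that are not Gorenstein.
The positive result (Theorem~\ref{t:positive}) deduces
faithfulness from a finiteness condition on high syzygies. It
covers all representation-finite artin algebras, all
finite-dimensional monomial algebras, and quasi-projective
surfaces with rational singularities. The first negative result
(Theorem~\ref{t:non-isolated}) implies that $F$ is never faithful
for a noetherian scheme with a non-closed singular point. The
second (Theorem~\ref{t:infinite-type}) treats isolated Gorenstein
singularities of infinite type, including the artinian ones. For
isolated singularities that are not Gorenstein we obtain only a
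sufficient condition, and we do not treat quasi-Frobenius rings
that are not artin algebras.

\bigskip

All three proofs concern an interpolation problem. A morphism
from a bounded below complex $M$ to a bounded above complex $N$
in $\D(\mod(R))$ factors as $M \xra{a} Z \xra{b} N$ with a single
finitely generated module $Z$. Suppose that $M$ and $N$ are sums
of bounded complexes, so that $a$ and $b$ have components $a_n$
and $b_m$. Then $F(ba)$ vanishes if and only if all products
$b_ma_n$ vanish. For $ba$ itself to vanish, these infinitely many
relations must have one common reason: a homomorphism
$w \colon W \ra Z$ of finitely generated modules such that every
$a_n$ factors through $w$ and every $b_mw$ is zero.

In the positive result, $w$ is found by a finite length argument.
In the first negative result, we choose the $a_n$ and $b_m$ so
that the Betti numbers of $W$ would have to grow too fast. The
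tool is Kaplansky's relation between height sequences and Ulm
invariants \cite{Kap}. In the second negative result, we find
nested intervals with empty intersection in a lattice of
subfunctors on the singularity category. This builds on
Auslander's functorial approach to finite representation type
\cite{Aus74} and on the idea of the Harada--Sai lemma \cite{HS}.
From \cite{PS} we use the theorem on absolute derived categories
and a reduction step that was proposed there for this question.

\section{Notation and Preliminaries}
\label{sec:preliminaries}

Throughout, $k$ is a commutative noetherian ring. A
\define{noetherian $k$-algebra} is a $k$-algebra that is finitely
generated as a $k$-module. Modules are left modules, and $\ell$
denotes length. We treat two situations in parallel:
\begin{itemize}
\item $\cA=\Mod(R)$ and $\cU=\mod(R)$ for a noetherian
  $k$-algebra $R$;
\item $\cA=\Qcoh(X)$ and $\cU=\coh(X)$ for a noetherian scheme
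  $X$.
\end{itemize}
In both cases $\cU$ consists of the noetherian objects of the
locally noetherian Grothendieck category $\cA$, and
$F \colon \D(\cU) \ra \D(\cA)$ is the natural functor. We write
$\Sigma$ for the shift, $\tau$ for intelligent truncations and
$\sigma$ for stupid truncations.

A \define{point} is a point $x$ of $\Spec k$ or of $X$,
respectively. Its local ring is denoted by $k_x$. We put
$R_x=R \otimes_k k_x$ in the first situation and $R_x=k_x$ in the
second, and we write $\widehat R_x$ for the completion at the
maximal ideal of $k_x$. The point $x$ is \define{singular} if
$R_x$ has infinite global dimension.

A noetherian $k$-algebra $R$ is \define{Gorenstein} if it has
injective dimension at most $d<\infty$ as a left and as a right
module. A module $B \in \mod(R)$ is then called \define{maximal
  Cohen--Macaulay} (MCM) if $\Ext^i_R(B,R)=0$ for all $i>0$. If
$k$ is complete local, we say that $R$ has \define{finite
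  Cohen--Macaulay type} if there are only finitely many
isomorphism classes of indecomposable MCM modules. The
singularity category $\D_\sg(R)$ is the quotient of
$\D^\bd(\mod(R))$ by the perfect complexes. We use the following
results of Buchweitz \cite[Sections~4 and~6]{Buc} on a Gorenstein
algebra $R$.
\begin{enumerate}[label=(B\arabic*)]
\item \label{B:mcm} All $d$-th syzygies are MCM. An MCM module of
  finite projective dimension is projective. Every MCM module $B$
  has a complete resolution $T_B$, an acyclic complex of finitely
  generated projective modules that extends a projective
  resolution of $B$ and whose cocycle modules are MCM.
\item \label{B:equiv} The category of MCM modules modulo
  projectives is equivalent to $\D_\sg(R)$. The functor
  $\Hom_R(-,R)$ induces a duality between $\D_\sg(R)$ and
  $\D_\sg(R^{\mathrm{op}})$.
\item \label{B:tate} If $B$ is MCM and $C$ is a bounded complex
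  in $\mod(R)$, then
  $\Hom_{\D_\sg(R)}(B,\Sigma^iC)=\HH^i\Hom_R(T_B,C)$. If $C$ is a
  module and $i=0$, this is the group $\underline{\Hom}_R(B,C)$
  of homomorphisms modulo those factoring through a projective.
\item \label{B:ext} For $U,V \in \mod(R)$ and $i>d$, the map
  $\Ext^i_R(U,V) \ra \Hom_{\D_\sg(R)}(U,\Sigma^iV)$ is bijective.
\end{enumerate}
The algebras $R_x$ and $\widehat R_x$ are again Gorenstein with
the same bound $d$. For the completion, recall that over a local
base the injective dimension of a finitely generated module can
be tested on simple modules.

\begin{lemma}
  \label{l:middle}
  Every morphism $M \ra N$ in $\D(\cU)$ with
  $M \in \D^{\geq 0}(\cU)$ and $N \in \D^{\leq 0}(\cU)$ factors
  through an object of $\cU$.
\end{lemma}

\begin{proof}
  We may assume that $M^i=0$ for $i<0$. Represent the morphism by
  a chain map $M \ra N'$ and a quasi-isomorphism $N \ra N'$. The
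  chain map lands in the subcomplex $\sigma_{\geq 0}N'$, whose
  cohomology is concentrated in degree zero.
\end{proof}

To control bounded below complexes we use the following
condition.
\begin{enumerate}[label=(I)]
\item \label{I} There is an integer $d \geq 0$ such that every
  object of $\cU$ embeds into an object of $\cU$ whose injective
  dimension in $\cA$ is at most $d$.
\end{enumerate}
We say that $X$ has \define{enough vector bundles} if every
coherent sheaf is a quotient of a locally free coherent sheaf.
The next lemma is in essence due to Auslander and Buchweitz
\cite{AB}.

\begin{lemma}
  \label{l:I}
  Condition \ref{I} holds if $R$ is an artin algebra or is
  Gorenstein. It also holds if $X$ has finite Krull dimension,
  enough vector bundles, and a dualizing complex that is a sheaf
  $\omega$. This includes finite-dimensional Gorenstein schemes
  with enough vector bundles, and Cohen--Macaulay
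  quasi-projective schemes over a field.
\end{lemma}

\begin{proof}
  Over an artin algebra, take injective hulls. In the geometric
  case let $Z \in \cU$, and resolve $\mathrm{R}\sHom(Z,\omega)$
  by a bounded above complex $P$ of vector bundles. The bounded
  below complex $J=\sHom(P,\omega)$ has cohomology $Z$,
  concentrated in degree zero. The injective dimension of its
  terms is bounded by the injective dimension $d$ of $\omega$.
  The cokernel of $J^{-1} \ra J^0$ contains $Z$. It has the
  finite left resolution $\sigma_{\leq 0}J$, and hence injective
  dimension at most $d$. For a Gorenstein algebra argue in the
  same way, with $\omega=R$ and a complex $P$ of finitely
  generated projective right modules.
\end{proof}

\begin{proposition}
  \label{p:half-bounded}
  The map
  $F \colon \Hom_{\D(\cU)}(M,N) \ra \Hom_{\D(\cA)}(M,N)$ is
  bijective in each of the following cases:
  \begin{enumerate}
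  \item \label{half:minus} $M \in \D^-(\cU)$;
  \item \label{half:plus} $N \in \D^+(\cU)$ and \ref{I} holds.
  \end{enumerate}
\end{proposition}

\begin{proof}
  \ref{half:minus} Replace $N$ by $\tau_{\leq n}N$ for large $n$
  and use that $F$ is fully faithful on $\D^-(\cU)$
  \cite[Proposition~2.1]{PS}.

  \ref{half:plus} The absolute derived category $\D^\abs$ is the
  quotient of the homotopy category by the thick subcategory
  generated by the total complexes of short exact sequences of
  complexes. By \cite[Theorem~5.5]{PS}, the functor
  $\D^\abs(\cU) \ra \D^\abs(\cA)$ is fully faithful.

  Call a complex in $\cU$ \emph{good} if it is bounded below and
  its terms have injective dimension at most $d$. Let $J$ be
  good. Every bounded below complex in $\cA$ embeds into a
  bounded below complex of injectives. Hence there is an exact
  sequence $0 \ra J \ra I_0 \ra \dots \ra I_d \ra 0$ where all
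  $I_p$ are bounded below complexes of injectives. The total
  complex $I$ of $I_0 \ra \dots \ra I_d$ is h-injective, and
  $J \ra I$ is invertible in $\D^\abs(\cA)$. So both maps
  \begin{equation}
    \label{eq:abs}
    \Hom_{\D^\abs(\cU)}(M,J) \ra \Hom_{\D^\abs(\cA)}(M,J)
    \ra \Hom_{\D(\cA)}(M,J)
  \end{equation}
  are bijective. Their composition factors through
  $\Hom_{\D(\cU)}(M,J)$.

  By \ref{I} and \cite[Lemma~I.4.6]{RD}, every complex in $\cU$
  with bounded below cohomology has a quasi-isomorphism to a good
  complex. Surjectivity follows. Moreover, any morphism
  $f \colon M \ra N$ in $\D(\cU)$ is represented by a chain map
  $M \ra J$ and a quasi-isomorphism $N \ra J$ with $J$ good. If
  $F(f)=0$, then this chain map vanishes in $\D^\abs(\cU)$ by
  \eqref{eq:abs}, and so $f=0$.
\end{proof}

For quasi-Frobenius rings the following reduction is remark (d)
in \cite[Section~3]{PS}, and we follow the proof given there.

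\begin{lemma}
  \label{l:reduction}
  Assume \ref{I}, and let $f \colon M \ra N$ be a morphism with
  $F(f)=0$. Then, for all integers $m$ and $n$, it factors
  through a morphism
  $g \colon \tau_{\geq m}M \ra \tau_{\leq n}N$ with $F(g)=0$.
\end{lemma}

\begin{proof}
  Compare the exact sequence
  \begin{equation*}
    \Hom(\Sigma\tau_{<m}M,N) \ra \Hom(\tau_{\geq m}M,N) \ra
    \Hom(M,N) \ra \Hom(\tau_{<m}M,N)
  \end{equation*}
  for $\D(\cU)$ with the one for $\D(\cA)$. On the two outer
  terms $F$ is bijective by
  Proposition~\ref{p:half-bounded}\ref{half:minus}. So the kernel
  of $F$ on the second term maps onto its kernel on the third
  term. Now treat $N$ dually, using
  Proposition~\ref{p:half-bounded}\ref{half:plus}.
\end{proof}

\begin{proposition}
  \label{p:objects}
  Assume \ref{I}. Then $F$ is faithful if and only if it is
  injective on isomorphism classes of objects.
\end{proposition}

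\begin{proof}
  An isomorphism $FC \cong FC'$ induces isomorphisms
  $\tau_{<0}C \cong \tau_{<0}C'$ and
  $\tau_{\geq 0}C \cong \tau_{\geq 0}C'$ in $\D(\cA)$. By
  Proposition~\ref{p:half-bounded} they come from isomorphisms in
  $\D(\cU)$. If $F$ is faithful, these commute with the
  connecting morphisms $\tau_{\geq 0} \ra \Sigma\tau_{<0}$, and
  hence $C \cong C'$.

  If $F$ is not faithful, Lemma~\ref{l:reduction} gives a
  non-zero $f \colon M \ra N$ with $F(f)=0$, where
  $M \in \D^{\geq 1}(\cU)$ and $N \in \D^{\leq -1}(\cU)$. Let $C$
  be a cone of $f$. Then $FC \cong F(N \oplus \Sigma M)$. The
  connecting morphism $\tau_{\geq 0} \ra \Sigma\tau_{<0}$ is
  $\pm\Sigma f$ for $C$ and is zero for $N \oplus \Sigma M$. So
  these two objects are not isomorphic.
\end{proof}

We finish with Koszul complexes. For a complex $C$ of $R$-modules
and $t \in k$, let $C \kos t$ be the cone of multiplication by
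$t$. There are chain maps $\delta$ and $\pi$ forming a triangle
\begin{equation*}
  \Sigma^{-1}(C \kos t) \xra{\delta} C \xra{t} C \xra{\pi}
  C \kos t.
\end{equation*}
For a morphism $\gamma \colon A \ra B$ in the derived or the
singularity category we have
\begin{equation}
  \label{eq:divisible}
  \pi\gamma=0 \iff \gamma \in t\Hom(A,B) \iff \gamma\delta=0.
\end{equation}
For a sequence $\bt=(t_1,\dots,t_s)$, iteration gives a complex
$C \kos \bt$ and chain maps
$\delta \colon \Sigma^{-s}(C \kos \bt) \ra C$ and
$\pi \colon C \ra C \kos \bt$. Every $t_i$ kills the cohomology
of $C \kos \bt$.

\begin{lemma}
  \label{l:koszul}
  Let $k$ be local with maximal ideal $\mfm$.
  \begin{enumerate}
  \item \label{kos:survive} Let $\gamma \colon A \ra B$ be a
    non-zero morphism in $\D^\bd(\mod(R))$, or in $\D_\sg(R)$ if
    $R$ is Gorenstein, and let $z_1,\dots,z_s \in \mfm$. Then
    there is a sequence $\bt=(z_1^{e_1},\dots,z_s^{e_s})$ with
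    $\pi\gamma \neq 0$, and there is one with
    $\gamma\delta \neq 0$.
  \item \label{kos:finite} A bounded below complex $C$ in
    $\mod(R)$ whose cohomology modules have finite length has a
    quasi-isomorphic quotient complex whose terms have finite
    length.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{kos:survive} The morphism groups are finitely generated
  over $k$. Apply \eqref{eq:divisible} and Krull's intersection
  theorem $s$ times.

  \ref{kos:finite} Suppose that $C^{i-1}$ has finite length. Then
  so does the cocycle module $\Z^i(C)$, and
  $\mfm^rC^i \cap \Z^i(C)=0$ for some $r$ by the Artin--Rees
  lemma. Divide $C$ by the acyclic subcomplex formed by
  $\mfm^rC^i$ and its image in $C^{i+1}$, and go on to the next
  degree.
\end{proof}

\section{A positive result}
\label{sec:positive}

Write $\add(G)$ for the class of direct summands of finite direct
sums of copies of $G$. A noetherian $k$-algebra $R$ is
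\define{$n$-syzygy-finite} if there is a module $G \in \mod(R)$
such that all $n$-th syzygies in $\mod(R)$ belong to $\add(G)$.
Part~\ref{syz:isolated} of the next lemma is a variant of the
theorem of Auslander and of Huneke and Leuschke that finite
Cohen--Macaulay type forces an isolated singularity
\cite{Aus86,HL}.

\begin{lemma}
  \label{l:syzygy}
  Let $k$ be local with maximal ideal $\mfm$.
  \begin{enumerate}
  \item \label{syz:descent} If $\widehat R$ is $n$-syzygy-finite,
    then so is $R$.
  \item \label{syz:isolated} If $R$ is $n$-syzygy-finite, then
    $\Ext^i_R(U,V)$ has finite length for all $U,V \in \mod(R)$
    and $i>n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{syz:descent} By the Krull--Schmidt theorem, only finitely
  many indecomposable $\widehat R$-modules occur as summands of
  completions of $n$-th syzygies over $R$. So there is
  $G \in \mod(R)$ with $\widehat L \in \add(\widehat G)$ for
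  every such syzygy $L$. The condition $L \in \add(G)$ means that
  $\Hom(G,L) \otimes_k \Hom(L,G) \ra \End(L)$ is surjective, and
  this can be checked after completion.

  \ref{syz:isolated} Choose $c$ such that $\mfm^c$ kills the
  largest finite length submodule of $\underline{\Hom}_R(G,G)$.
  If $L \in \add(G)$ is projective at all non-maximal primes,
  then $\underline{\Hom}_R(L,L)$ has finite length and is a
  summand of a power of $\underline{\Hom}_R(G,G)$. So $\mfm^c$
  kills it, and hence kills $\Ext^{>0}_R(L,-)$.

  We claim that $\mfm^c$ kills $\Ext^i_R(U,V)$. By
  Lemma~\ref{l:koszul}\ref{kos:survive} it suffices to show that
  it kills $\Hom(A,\Sigma^iV)$ for $A=\Sigma^{-s}(U \kos \bt)$,
  where $\bt$ consists of powers of $s$ generators of $\mfm$. The
  cohomology of $A$ has finite length and lies in degrees
  $\geq 0$. Let $P \ra A$ be a bounded above resolution by
  finitely generated projectives. Then $\sigma_{\leq 0}P$
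  resolves a module $Q$, which is projective at each non-maximal
  prime because $P$ becomes contractible there. If $L$ is the
  $n$-th syzygy of $Q$, then
  $\Hom(A,\Sigma^iV)=\Ext^i_R(Q,V)=\Ext^{i-n}_R(L,V)$. This is
  killed by $\mfm^c$.
\end{proof}

\begin{theorem}
  \label{t:positive}
  Assume \ref{I}, and in the geometric situation assume that $X$
  has finite Krull dimension. If there is an integer $n$ such
  that $R_x$ is $n$-syzygy-finite for every closed point $x$,
  then $F \colon \D(\cU) \ra \D(\cA)$ is faithful.
\end{theorem}

\begin{proof}
  Let $d$ be as in \ref{I}. Fix an integer $e>n+d$, and in the
  geometric situation require also $e>n+\dim X$.

  We first observe that morphisms across a distance of at least
  $e$ are local. Let $A,B \in \D^\bd(\cU)$ with
  $A \in \D^{\geq i+e}$ and $B \in \D^{\leq i}$ for some $i$. We
  claim that localization gives an isomorphism
  \begin{equation}
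    \label{eq:local}
    \Hom(A,B) \sira \bigoplus_{x \text{ closed}} \Hom(A_x,B_x),
  \end{equation}
  where almost all summands vanish and each summand has finite
  length over $k_x$. Indeed, by
  Lemma~\ref{l:syzygy}\ref{syz:isolated} the $k_x$-module
  $\Hom(A_x,\Sigma^qB_x)$ has finite length whenever $q+e>n$. For
  an algebra $R$ this proves the claim, since $\Hom(A,B)$ is a
  finitely generated $k$-module whose formation commutes with
  localization. For a scheme it shows that the coherent sheaves
  $\HH^q(\mathrm{R}\sHom(A,B))$ with $q \geq -\dim X$ are
  supported on finitely many closed points. The claim then
  follows from the hypercohomology spectral sequence; by
  \cite[Corollary~II.7.19]{RD}, morphisms may be computed among
  all $\mathcal{O}_X$-modules. In particular, $\Hom(A,B)$ is a
  module of finite length over $\Lambda=\prod_x k_x$, naturally
  in such pairs $(A,B)$.

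  Now let $f \colon M \ra N$ be a morphism with $F(f)=0$. By
  Lemma~\ref{l:reduction} we may assume that
  $M \in \D^{\geq 2e}(\cU)$ and $N \in \D^{\leq -1}(\cU)$. By
  Lemma~\ref{l:middle}, $f$ is a composition
  $M \xra{a} Z \xra{b} N$ with $Z \in \cU$. We will find a
  morphism $w \colon W \ra Z$ in $\cU$ such that $bw=0$ and $a$
  factors through $w$.

  Put $M_j=\tau_{\leq j}M$, and let $a_j \colon M_j \ra Z$ be the
  restriction of $a$. Then $ba_j=0$ by
  Proposition~\ref{p:half-bounded}\ref{half:minus}. So $a_j$
  lifts to $\Sigma^{-1}\Cone(b) \in \D^{\leq 0}(\cU)$. Applying
  Lemma~\ref{l:middle} to a lift, we write $a_j$ as
  \begin{equation*}
    M_j \xra{u_j} W_j \xra{w_j} Z
    \qquad \text{with $W_j \in \cU$ and $bw_j=0$.}
  \end{equation*}

  Next we show that all $a_j$ are supported on a common finite
  set. Choose an exact sequence
  $0 \ra Z \ra J^0 \ra \dots \ra J^{e-1} \ra Z' \ra 0$ in $\cU$
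  with all $J^i$ of injective dimension at most $d$. It gives a
  triangle $\Sigma^{-e}Z' \xra{\eta} Z \ra J \ra$. The complex
  $J$ has an injective resolution in degrees $<2e$. Hence
  $\Hom(M_j,J)=0$, and every $a_j$ factors through $\eta$. By
  \eqref{eq:local}, the set $\Theta$ of closed points with
  $\eta_x \neq 0$ is finite. We have $(a_j)_x=0$ for all $j$ and
  all closed points $x \notin \Theta$.

  Choose $G \in \cU$ such that $\add(G_x)$ contains all $n$-th
  syzygies over $R_x$, for each $x \in \Theta$. For such $x$, let
  $P \ra (M_j)_x$ be a bounded above resolution by finitely
  generated projectives. A chain map $P \ra (W_j)_x$ representing
  $(u_j)_x$ factors through the quotient complex
  $\sigma_{\leq e}P$. As $P$ is exact in degrees $<2e$, this
  quotient is quasi-isomorphic to $\Sigma^{-e}L$ for an $e$-th
  syzygy $L$, and $L \in \add(G_x)$. Thus $(u_j)_x$ factors
  through $\Sigma^{-e}G_x^{\oplus r}$, with $r$ depending on $j$
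  but not on $x \in \Theta$. By \eqref{eq:local} there are
  morphisms
  \begin{equation*}
    M_j \xra{u'_j} \Sigma^{-e}G^{\oplus r} \xra{v_j} W_j
  \end{equation*}
  that induce these factorizations on $\Theta$ and vanish at the
  other closed points. Then $a_j=w_jv_ju'_j$, again by
  \eqref{eq:local}.

  The images of the maps
  $\Hom(\Sigma^{-e}G,W_j) \ra \Hom(\Sigma^{-e}G,Z)$ are
  submodules of a $\Lambda$-module of finite length. So finitely
  many of them have the same sum as all of them. Let
  $w \colon W \ra Z$ be the morphism from the direct sum of the
  corresponding $W_j$. Then $bw=0$. Every $w_jv_j$ factors
  through $w$, and hence so does every $a_j$.

  Let $c \colon Z \ra C=\Cone(w)$ be the canonical morphism. We
  have shown that $ca$ vanishes on every $M_j$. In $\D(\cA)$, the
  complex $M$ is the homotopy colimit of the $M_j$. So $F(ca)$
  lies in the subgroup $\varprojlim^1 \Hom(\Sigma M_j,C)$ of
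  $\Hom_{\D(\cA)}(M,C)$. This inverse system consists of
  $\Lambda$-modules of finite length, so it satisfies the
  Mittag-Leffler condition, and $F(ca)=0$. By
  Proposition~\ref{p:half-bounded}\ref{half:plus} we get $ca=0$.
  Therefore $a$ factors through $w$, and $f=ba=0$.
\end{proof}

\begin{corollary}
  \label{c:positive}
  The functor $F$ is faithful in the following cases:
  \begin{enumerate}
  \item $R$ is an artin algebra that is $n$-syzygy-finite for
    some $n$, for example one of finite representation type, one
    with $\rad(R)^2=0$, or a finite-dimensional monomial algebra;
  \item $X$ is a normal quasi-projective surface with rational
    singularities over an algebraically closed field.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Condition \ref{I} holds by Lemma~\ref{l:I}. In the three
  examples of (a) one can take $n=0$, $n=1$ and $n=2$; for the
  last see \cite{ZH}. In (b), the first syzygies of maximal
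  Cohen--Macaulay modules (in the usual commutative sense) over
  $\widehat{\mathcal{O}}_{X,x}$ lie in $\add(G)$ for a single
  module $G$ by \cite[Corollary~3.3]{DITV}. So this ring is
  $3$-syzygy-finite, and Lemma~\ref{l:syzygy}\ref{syz:descent}
  applies.
\end{proof}

\section{First negative result}
\label{sec:first-negative}

Both negative results use the same kind of obstruction. Let $R$
be a noetherian algebra over a local ring $k$. Consider a module
$Z \in \mod(R)$ and morphisms
\begin{equation*}
  a_n \colon A_n \ra Z, \qquad b_n \colon Z \ra B_n
  \qquad (n \geq 1)
\end{equation*}
in $\D^\bd(\mod(R))$. Here $A_n$ and $B_n$ are bounded complexes
with cohomology of finite length, whose terms lie in degrees
$\geq n$ and $\leq -n$, respectively. Thus $\bigoplus_n A_n$ and
$\bigoplus_n B_n$ are complexes in $\mod(R)$. We call these data
a \define{gap} over $R$ if the following conditions hold.
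\begin{enumerate}[label=(G\arabic*)]
\item \label{G1} The $a_n$ are the restrictions of a morphism
  $a \colon \bigoplus_n A_n \ra Z$ in $\D(\mod(R))$.
\item \label{G2} We have $b_ma_n=0$ for all $m$ and $n$.
\item \label{G3} There is no morphism $w \colon W \ra Z$ in
  $\mod(R)$ such that, for all $n$, the morphism $a_n$ factors
  through $w$ and $b_nw=0$.
\end{enumerate}
If \ref{I} holds, then \ref{G1} is automatic by
Proposition~\ref{p:half-bounded}\ref{half:plus}.

\begin{proposition}
  \label{p:gap}
  In either situation of section~\ref{sec:preliminaries}, assume
  that there is a gap over $R_x$ for some closed point $x$. Then
  $F \colon \D(\cU) \ra \D(\cA)$ is not faithful.
\end{proposition}

\begin{proof}
  By Lemma~\ref{l:koszul}\ref{kos:finite} we may assume that the
  terms of all $A_n$ and $B_n$ have finite length. Put
  $M=\bigoplus_n A_n$ and $N=\bigoplus_n B_n=\prod_n B_n$.

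  We first work over $R_x$. By
  Proposition~\ref{p:half-bounded}\ref{half:minus}, the $b_n$ are
  the components of a morphism $b \colon Z \ra N$ in
  $\D(\mod(R_x))$. In $\D(\Mod(R_x))$ the complex $M$ is a
  coproduct and $N$ is a product, so $ba$ vanishes there by
  \ref{G2}. If $ba$ vanished in $\D(\mod(R_x))$, then $a$ would
  lift to $\Sigma^{-1}\Cone(b) \in \D^{\leq 0}$. By
  Lemma~\ref{l:middle} the lift would factor through a module
  $W$, contradicting \ref{G3}.

  It remains to lift $a$ and $b$ to $\D(\cU)$. Let $j_*$ be the
  right adjoint of the localization functor $\cA \ra \Mod(R_x)$.
  It identifies $R_x$-modules of finite length with objects of
  $\cU$ supported at $x$. So we may regard $M$ and $N$ as
  complexes in $\cU$. The functor $j_*$ has finite cohomological
  dimension, and modules of finite length are $j_*$-acyclic.
  Hence $\mathrm{R}j_*N=N$, and localization is a bijection
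  \begin{equation}
    \label{eq:adjunction}
    \Hom_{\D(\cA)}(L,N) \sira \Hom_{\D(\Mod(R_x))}(L_x,N)
  \end{equation}
  for every $L \in \D(\cA)$. Choose $\tilde Z \in \cU$ with
  $\tilde Z_x=Z$. By \eqref{eq:adjunction} and
  Proposition~\ref{p:half-bounded}\ref{half:minus}, $b$ lifts to
  a morphism $\tilde b \colon \tilde Z \ra N$ in $\D(\cU)$.

  For $C \in \cU$, every monomorphism $C_x \hra V$ in $\mod(R_x)$
  is the localization of a monomorphism $C \hra \tilde V$ in
  $\cU$. To see this, choose a noetherian subobject
  $V' \subset j_*V$ that contains the image of $C$ and satisfies
  $V'_x=V$. The kernel $C'$ of $C \ra V'$ vanishes at $x$. Let
  $\mfa$ be its annihilator in $k$ or in $\mathcal{O}_X$. Then
  $\mfa^rC \cap C'=0$ for some $r$ by the Artin--Rees lemma, and
  we can take $\tilde V=V' \oplus C/\mfa^rC$.

  Represent $a$ by a chain map $M \ra V$, where
  $0 \ra Z \ra V^0 \ra V^1 \ra \dots$ is exact in $\mod(R_x)$. By
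  the previous paragraph and induction, this sequence is the
  localization of an exact sequence
  $0 \ra \tilde Z \ra \tilde V^0 \ra \tilde V^1 \ra \dots$ in
  $\cU$. As the terms of $M$ are supported at $x$, the chain map
  lifts uniquely to $M \ra \tilde V$. This gives a lift
  $\tilde a \colon M \ra \tilde Z$ of $a$.

  The composition $\tilde b\tilde a$ is non-zero in $\D(\cU)$,
  since it localizes to $ba$. It vanishes in $\D(\cA)$ by
  \eqref{eq:adjunction}.
\end{proof}

We need a bound that is uniform in the unknown module $W$.

\begin{lemma}
  \label{l:growth}
  Let $k$ be local. One can attach a natural number $\kappa(W)$
  to each $W \in \mod(R)$, and a natural number $\lambda(C)$ to
  each $C \in \D^\bd(\mod(R))$ with cohomology of finite length,
  such that $\ell_k(\Hom(W,C)) \leq \kappa(W)\lambda(C)$ for all
  $W$ and $C$.
\end{lemma}

\begin{proof}
  Let $S=R/\rad(R)$, let $\bt=(t_1,\dots,t_s)$ generate the
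  maximal ideal of $k$, and put $W'=\Sigma^{-s}(W \kos \bt)$. The
  $t_i$ kill $S$, so
  $\Hom(W,\Sigma^{-i}S) \ra \Hom(W',\Sigma^{-i}S)$ is injective
  by \eqref{eq:divisible}. The cohomology of $W'$ has finite
  length and lies in degrees $0,\dots,s$. Filtering first $C$ and
  then $W'$ by shifted simple modules, we see that we can take
  \begin{equation*}
    \kappa(W)=\sum_p \ell_R(\HH^p(W')), \qquad
    \lambda(C)=\sum_i \ell_R(\HH^i(C))
    \sum_{p=0}^s \ell_k(\Ext_R^{p-i}(S,S)). \qedhere
  \end{equation*}
\end{proof}

\begin{theorem}
  \label{t:non-isolated}
  Let $k$ be local with maximal ideal $\mfm$. Assume that $R=k$
  or that $R$ is a Gorenstein noetherian $k$-algebra. If some
  non-maximal prime of $k$ is singular, then there is a gap over
  $R$.
\end{theorem}

\begin{proof}
  Any prime containing a singular prime is singular. So there is
  a singular prime $\mfp$ with $\dim k/\mfp=1$. Fix
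  $t \in \mfm \setminus \mfp$.

  \emph{Step 1. There is an acyclic complex $T$ in $\mod(R)$ such
    that, for every $n \geq 1$, the Yoneda class of}
  \begin{equation}
    \label{eq:yoneda}
    0 \ra \Z^{-n}(T) \ra T^{-n} \ra \dots \ra T^{n-1} \ra \Z^n(T)
    \ra 0
  \end{equation}
  \emph{is non-zero at $\mfp$.}

  If $R$ is Gorenstein, some $d$-th syzygy in $\mod(R)$ is not
  projective at $\mfp$. By \ref{B:mcm} it has infinite projective
  dimension at $\mfp$. Let $T$ be its complete resolution. Then
  all cocycle modules of $T_\mfp$ have infinite projective
  dimension, so none of the classes \eqref{eq:yoneda} vanishes at
  $\mfp$.

  If $R=k$, the local ring $R_\mfp$ is not regular. The Yoneda
  algebra of its residue field is the universal enveloping
  algebra of a graded Lie algebra with non-zero component of
  degree two \cite[Theorems~7.3.2 and~10.2.1]{Avr}. By the
  Poincar\'e--Birkhoff--Witt theorem it contains a non-nilpotent
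  element of degree two. Clearing denominators gives
  $\xi \in \Ext^2_R(R/\mfp,R/\mfp)$ that is not nilpotent at
  $\mfp$. Splice infinitely many copies of an extension in
  $\mod(R)$ representing $\xi$ to obtain a $2$-periodic acyclic
  complex $T$ with $\Z^0(T)=R/\mfp$. The class \eqref{eq:yoneda}
  is a factor of the Yoneda product $\pm\xi^{2n}$, and hence is
  non-zero at $\mfp$.

  \emph{Step 2. The construction.} Put $Z=\Z^0(T)$, and identify
  it with $\sigma_{\geq 0}T$ in $\D(\mod(R))$. Up to sign and
  shift, the class \eqref{eq:yoneda} is a composition
  $\Sigma^{-n}\Z^n(T) \ra Z \ra \Sigma^n\Z^{-n}(T)$, in which the
  first morphism is the inclusion into $\sigma_{\geq 0}T$. Apply
  Lemma~\ref{l:koszul}\ref{kos:survive} over $k_\mfp$ to
  generators of $\mfp$, once at the source and once at the
  target. We obtain morphisms
  \begin{equation*}
    A'_n \xra{\alpha_n} Z \xra{\beta_n} B'_n
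  \end{equation*}
  such that $\gamma_n=\beta_n\alpha_n$ is non-zero at $\mfp$. The
  bounded complexes $A'_n$ and $B'_n$ lie in degrees $\geq n$ and
  $\leq -n$, and their cohomology is supported on
  $\{\mfp,\mfm\}$. Moreover, $\alpha_n$ is a chain map to
  $\sigma_{\geq 0}T$.

  Write $\delta_i$ and $\pi_i$ for the maps $\delta$ and $\pi$
  attached to the element $t^i$. For integers $r_n$ to be chosen
  below, put
  \begin{align*}
    A_n&=\bigoplus_{j=1}^{r_n} \Sigma^{-1}(A'_n \kos t^{2j}), &
    a_n&=(t^j\alpha_n\delta_{2j})_j \colon A_n \ra Z,\\
    B_n&=\bigoplus_{j=1}^{r_n} B'_n \kos t^{2j}, &
    b_n&=(t^j\pi_{2j}\beta_n)_j \colon Z \ra B_n.
  \end{align*}
  These complexes lie in the required degrees and have cohomology
  of finite length. Condition \ref{G1} holds because all $a_n$
  are chain maps to the same complex $\sigma_{\geq 0}T$. The
  components of $b_ma_n$ are
  $t^{i+j}\pi_{2i}\beta_m\alpha_n\delta_{2j}$. They vanish, since
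  $t^{2i}\pi_{2i}=0$, $t^{2j}\delta_{2j}=0$ and
  $i+j \geq \min(2i,2j)$. This is \ref{G2}.

  \emph{Step 3. For each $n$ there is an integer $c=c_n \geq 1$
    with}
  \begin{equation}
    \label{eq:nonzero}
    t^{i-c}\pi_i\gamma_n\delta_i \neq 0
    \qquad \text{for all $i \geq c$.}
  \end{equation}

  Put $E=\Hom(A'_n,B'_n)$. Let $t^{c'}$ kill the $t$-power
  torsion of $\Hom(A'_n,\Sigma B'_n)$. By the Artin--Rees lemma
  there is $c''$ with
  $t^lE \cap k\gamma_n \subset t^{l-c''}k\gamma_n$ for all
  $l \geq c''$. Put $c=c'+c''+1$, and assume that
  \eqref{eq:nonzero} fails for some $i$. By \eqref{eq:divisible}
  we have $t^{i-c}\pi_i\gamma_n=t^ig$ for some
  $g \colon A'_n \ra B'_n \kos t^i$. The image of $g$ in
  $\Hom(A'_n,\Sigma B'_n)$ is killed by $t^i$, so
  $t^{c'}g \in \pi_iE$. Using \eqref{eq:divisible} again we get
  $t^{i-c}\gamma_n \in t^{i-c'}E$, and hence
  $t^{i-c}\gamma_n \in t^{i-c+1}k\gamma_n$. As $t \in \mfm$, this
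  forces $t^{i-c}\gamma_n=0$. But $\gamma_n$ is non-zero at
  $\mfp$, a contradiction.

  With $\lambda$ as in Lemma~\ref{l:growth}, we now define
  \begin{equation*}
    q_n=n\,\lambda\big(\Sigma^{-1}(B'_n \kos t)\big)+1,
    \qquad r_n=2c_nq_n+c_n.
  \end{equation*}

  \emph{Step 4. Condition \ref{G3} holds.} Assume that
  $w \colon W \ra Z$ violates it. Fix $n \geq 1$ with
  $n \geq \kappa(W)$, and abbreviate $c=c_n$ and $q=q_n$.
  Consider the element $u=\beta_nw$ of $H=\Hom(W,B'_n)$ and its
  heights
  \begin{equation*}
    h(l)=\sup\{i \mid t^lu \in t^iH\}.
  \end{equation*}
  We claim that
  \begin{equation}
    \label{eq:heights}
    2l \leq h(l) < 2l+2c \qquad \text{for $0 \leq l \leq 2cq$.}
  \end{equation}
  The lower bound follows from $b_nw=0$ and \eqref{eq:divisible}.
  For the upper bound put $j=l+c \leq r_n$. If $h(l) \geq 2j$,
  then $t^l\pi_{2j}\beta_nw=0$. Since $t^j\alpha_n\delta_{2j}$
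  factors through $w$, this gives
  $t^{2j-c}\pi_{2j}\gamma_n\delta_{2j}=0$, contrary to
  \eqref{eq:nonzero}.

  We always have $h(l+1) \geq h(l)+1$. Call $l$ a \emph{jump} if
  this inequality is strict. By \eqref{eq:heights} we have
  $h(l+2c)>h(l)+2c$ whenever $0 \leq l \leq 2c(q-1)$. So there
  are at least $q$ jumps $l<2cq$, and their heights $h(l)$ are
  finite and distinct.

  We conclude by an argument of Kaplansky \cite{Kap}. Let $H[t]$
  be the kernel of $t$ on $H$. For a jump $l$ write
  $t^{l+1}u=t^{h(l)+2}v$. The element $t^lu-t^{h(l)+1}v$ lies in
  $H[t] \cap t^{h(l)}H$ but not in $t^{h(l)+1}H$. Hence the
  filtration of $H[t]$ by the submodules $H[t] \cap t^iH$ has at
  least $q$ strict steps. On the other hand, $H[t]$ is a quotient
  of $\Hom(W,\Sigma^{-1}(B'_n \kos t))$. By Lemma~\ref{l:growth}
  this module has length at most $q-1$, a contradiction.
\end{proof}

\begin{corollary}
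  \label{c:non-isolated}
  If a noetherian scheme $X$ has a singular point that is not
  closed, then $\D(\coh(X)) \ra \D(\Qcoh(X))$ is not faithful.
\end{corollary}

\begin{proof}
  Let $x$ be a closed point in the closure of the given point.
  Apply Theorem~\ref{t:non-isolated} to $\mathcal{O}_{X,x}$, and
  then Proposition~\ref{p:gap}.
\end{proof}

\section{Second negative result}
\label{sec:second-negative}

In this section $k$ is local with maximal ideal $\mfm$, and $R$
is a Gorenstein noetherian $k$-algebra for which no non-maximal
prime is singular. The basic example is a finite-dimensional
self-injective algebra over a field. Put $\cT=\D_\sg(R)$ and
$S=R/\rad(R)$. By \ref{B:mcm} and \ref{B:equiv}, all morphism
groups of $\cT$ have finite length over $k$.

\begin{theorem}
  \label{t:infinite-type}
  If $\widehat R$ does not have finite Cohen--Macaulay type, then
  there is a gap over $R$. All its complexes $A_n$ and $B_n$ can
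  be chosen to be shifts of modules.
\end{theorem}

The proof needs four lemmas.

\begin{lemma}
  \label{l:deep}
  Let $L \in \mod(R)$. For all large $r$, the inclusion
  $\mfm^rL \hra L$ vanishes in $\cT$. Consequently, every object
  of $\cT$ is a direct summand of a module of finite length.
\end{lemma}

\begin{proof}
  Choose successively powers $t_1,\dots,t_s$ of generators of
  $\mfm$ such that $t_i$ acts as zero on the object
  $L \kos (t_1,\dots,t_{i-1})$ of $\cT$. Then
  $\pi \colon L \ra L \kos \bt$ is a split monomorphism in $\cT$.
  By Lemma~\ref{l:koszul}\ref{kos:finite}, $L \kos \bt$ has a
  quasi-isomorphic quotient with terms of finite length. The
  chain map from $L$ to this quotient kills $\mfm^rL$ for large
  $r$. This proves the first claim. It follows that
  $L \ra L/\mfm^rL$ is a split monomorphism in $\cT$, and
  \ref{B:equiv} gives the second claim.
\end{proof}

By a \define{functor on $\cT$} we mean a contravariant $k$-linear
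functor $\cT \ra \Mod(k)$. As $\cT$ is triangulated, finitely
presented functors are closed under kernels, images and
cokernels, and each of them embeds into a representable functor.
The next lemma adapts a standard property of the dualizing
varieties of Auslander and Reiten \cite{AR}.

\begin{lemma}
  \label{l:simple}
  Every simple functor on $\cT$ is finitely presented. Every
  non-zero finitely presented functor on $\cT$ has a simple
  quotient and a simple subfunctor.
\end{lemma}

\begin{proof}
  Let $(-)^\vee=\Hom_k(-,E)$, where $E$ is an injective hull of
  $k/\mfm$. We first show that $\Hom_\cT(A,-)^\vee$ is finitely
  presented for every MCM module $A$.

  For a bounded complex $C$ of arbitrary $R$-modules, let
  $h^i(C)$ be the functor $B \mapsto \HH^i\Hom_R(T_B,C)$ on
  $\cT$. It is invariant under quasi-isomorphisms of bounded
  complexes. By \ref{B:tate} it is therefore representable if $C$
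  has finitely generated cohomology. Let $\Tr A$ be a transpose
  of $A$ and put $V=(\Tr A)^\vee$, an $R$-module that is artinian
  over $k$. The usual isomorphism
  $\underline{\Hom}_R(A,B) \cong \Tor_1^R(\Tr A,B)$ gives
  \begin{equation*}
    \Hom_\cT(A,-)^\vee \cong \Ext^1_R(-,V) \cong h^1(V)
  \end{equation*}
  on MCM modules. In particular, some power of $\mfm$ kills
  $h^1(V)$, and hence all its shifts $h^i(V)$.

  If $t \in k$ kills all $h^i(C)$, there are exact sequences
  \begin{equation*}
    0 \ra h^i(C) \ra h^i(C \kos t) \ra h^{i+1}(C) \ra 0.
  \end{equation*}
  So if a power of $\mfm$ kills all $h^i(C)$, its square kills
  all $h^i(C \kos t)$. We can thus choose successively powers
  $t_1,\dots,t_s$ of generators of $\mfm$ such that $h^1(V)$ is a
  subfunctor of $h^1(V \kos \bt)$ and a quotient of
  $h^{1-s}(V \kos \bt)$. The cohomology of $V \kos \bt$ is
  artinian and killed by a power of $\mfm$, so it has finite
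  length. Hence $h^1(V)$ is the image of a morphism between
  representable functors, and it is finitely presented.

  If $\Phi$ is simple and $\Phi(A) \neq 0$, then $\Phi$ is a
  quotient of $\Hom_\cT(-,A)$. It also embeds into
  $\Hom_\cT(A,-)^\vee$, because the group of morphisms from
  $\Phi$ to this functor is $\Phi(A)^\vee$. So $\Phi$ is finitely
  presented.

  Now let $\Phi \neq 0$ be finitely presented. Being finitely
  generated, it has a simple quotient. Choose an embedding
  $\Phi \hra \Hom_\cT(-,C)$. By the first part of the proof,
  applied to $R^{\mathrm{op}}$, and the duality in \ref{B:equiv},
  the covariant functor $\Hom_\cT(-,C)^\vee$ is finitely
  generated. So its quotient $\Phi^\vee$ has a simple quotient.
  The dual of the latter is a simple subfunctor of
  $\Phi^{\vee\vee}=\Phi$.
\end{proof}

The next lemma is a version of Auslander's criterion for finite
representation type \cite{Aus74}.

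\begin{lemma}
  \label{l:infinite-length}
  If the functor $\Hom_\cT(-,S)$ has finite length, then
  $\widehat R$ has finite Cohen--Macaulay type.
\end{lemma}

\begin{proof}
  Put $\widehat\cT=\D_\sg(\widehat R)$, and let
  $\widehat\cT_0$ be the thick subcategory of objects whose
  endomorphism ring has finite length. Completion is a fully
  faithful functor $\cT \ra \widehat\cT_0$. If
  $L \in \mod(\widehat R)$ and $\bt$ consists of powers of
  generators of $\mfm$, then $L \kos \bt$ lies in the essential
  image of $\cT$ by Lemma~\ref{l:koszul}\ref{kos:finite}. As in
  the proof of Lemma~\ref{l:deep}, every $L \in \widehat\cT_0$ is
  a direct summand of such an object. So $\cT$ and
  $\widehat\cT_0$ have equivalent functor categories, and
  $\Hom(-,S)$ has finite length as a functor on $\widehat\cT_0$.

  Let $L$ be an indecomposable non-projective MCM
  $\widehat R$-module. A surjection from $L$ to a simple module
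  does not factor through a projective, since otherwise $L$ would
  map onto the projective cover of that simple module. Hence
  $\underline{\Hom}(L,S) \neq 0$. A simple functor on the
  Krull--Schmidt category $\widehat\cT_0$ is non-zero on only one
  indecomposable object. So $\widehat\cT_0$ has only finitely
  many indecomposable objects, and a single power $\mfm^c$ kills
  all of its objects.

  It remains to see that $\widehat\cT=\widehat\cT_0$. Let
  $L \in \mod(\widehat R)$, and suppose that some $z \in \mfm^c$
  does not act as zero on $L$ in $\widehat\cT$. By
  Lemma~\ref{l:koszul}\ref{kos:survive}, the morphism
  $z\pi \colon L \ra L \kos \bt$ is non-zero for some $\bt$ as
  above. This is impossible, as $L \kos \bt \in \widehat\cT_0$.
\end{proof}

For a morphism $v \colon C \ra S$ in $\cT$, let
$[v] \subset \Hom_\cT(-,S)$ be the image of $\Hom_\cT(-,v)$. Thus
$[v] \subset [v']$ if and only if $v$ factors through $v'$. The
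$[v]$ are exactly the finitely generated subfunctors of
$\Hom_\cT(-,S)$, and they are finitely presented. Let $\cL$ be
the set of these subfunctors, ordered by inclusion.

\begin{lemma}
  \label{l:chains}
  The set $\cL$ is a union of subsets $\cL_1,\cL_2,\dots$, none
  of which contains an infinite chain.
\end{lemma}

\begin{proof}
  By \ref{B:equiv} and \ref{B:tate}, every element of $\cL$ has
  the form $[w]$ for a homomorphism $w \colon W \ra S$ with $W$
  MCM. Adding a free summand to $W$, we can make $w$ surjective.
  Let $\cL_r$ be the set of elements for which such a surjection
  can be chosen with the following two properties: $W$ is
  generated by $r$ elements, and the induced map
  $\ol w \colon \ol W=W/\mfm^rW \ra S$ satisfies $[\ol w]=[w]$.

  Any given surjection $w$ has these properties for large $r$.
  Indeed, its kernel $L$ contains $\mfm W$. So
  $\mfm^rW \subset \mfm^{r-1}L$, and $\mfm^rW \hra L$ vanishes in
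  $\cT$ for large $r$ by Lemma~\ref{l:deep}. The composition
  $\ol W \ra S \ra \Sigma L$ factors through the shift of this
  inclusion. It is therefore zero in $\cT$, and $\ol w$ factors
  through $w$.

  Suppose that $\cL_r$ contains an infinite chain. Then it
  contains arbitrarily long chains
  $[w_1] \subsetneq \dots \subsetneq [w_q]$, with
  $w_i \colon W_i \sra S$ as in the definition. A map to $S$ that
  factors through a projective lifts along any surjection. So
  there are homomorphisms $W_1 \ra \dots \ra W_q$ commuting with
  the maps to $S$. Consider the induced sequence
  $\ol W_1 \ra \dots \ra \ol W_q$. Its terms have length at most
  $r\,\ell_R(R/\mfm^rR)$. For large $q$, Ramsey's theorem gives
  indices $g<i<j<l$ such that the six maps between
  $\ol W_g$, $\ol W_i$, $\ol W_j$, $\ol W_l$ all have images of
  the same length.

  Let $U_i \subset \ol W_i$ and $U_j \subset \ol W_j$ be the
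  images of $\ol W_g$, and let $K$ be the kernel of
  $\ol W_j \ra \ol W_l$. Comparing lengths shows that
  $U_i \ra U_j$ is bijective and that $\ol W_j=U_j \oplus K$. The
  map $\ol w_j$ vanishes on $K$. Hence
  $\ol W_j \sra U_j \cong U_i \hra \ol W_i$ commutes with the
  maps to $S$. This gives
  $[w_j]=[\ol w_j] \subset [\ol w_i]=[w_i]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:infinite-type}]
  We construct elements
  \begin{equation*}
    \phi_0 \subset \phi_1 \subset \phi_2 \subset \dots \subset
    \psi_2 \subset \psi_1 \subset \psi_0
  \end{equation*}
  of $\cL$ such that each $\psi_n/\phi_n$ has infinite length
  and, for $n \geq 1$, no $\theta \in \cL_n$ satisfies
  $\phi_n \subset \theta \subset \psi_n$. By
  Lemma~\ref{l:infinite-length} we can start with $\phi_0=0$ and
  $\psi_0=\Hom_\cT(-,S)$.

  Given $\phi_{n-1}$ and $\psi_{n-1}$, choose a maximal chain
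  among the elements of $\cL_n$ lying between them. It is finite,
  possibly empty, by Lemma~\ref{l:chains}. Add $\phi_{n-1}$ and
  $\psi_{n-1}$ to this chain. There are two consecutive members
  $\phi \subset \psi$ such that $\psi/\phi$ has infinite length.
  By maximality, no element of $\cL_n$ lies strictly between
  them. By Lemma~\ref{l:simple} there is $\phi_n \in \cL$ between
  $\phi$ and $\psi$ with $\phi_n/\phi$ simple, and then
  $\psi_n \in \cL$ between $\phi_n$ and $\psi$ with $\psi/\psi_n$
  simple. These have the required properties. Since $\cL$ is the
  union of the $\cL_n$, we conclude:
  \begin{equation}
    \label{eq:empty}
    \text{no $\theta \in \cL$ satisfies
      $\phi_n \subset \theta \subset \psi_n$ for all $n$.}
  \end{equation}

  Now fix $n \geq 1$ and put $p=n+d$, with $d$ as in \ref{B:ext}.
  Write $\phi_n=[v]$ with $v \colon C \ra S$. Taking the cone of
  a generator of $\psi_n$, write $\psi_n$ as the kernel of
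  $\Hom_\cT(-,v')$ with $v' \colon S \ra C'$. By
  Lemma~\ref{l:deep} there are modules $U_n$ and $V_n$ of finite
  length such that, in $\cT$, the object $C$ is a direct summand
  of $A_n=\Sigma^{-p}U_n$ and $C'$ is a direct summand of
  $B_n=\Sigma^pV_n$. By \ref{B:ext}, the compositions
  $A_n \ra C \ra S$ and $S \ra C' \ra B_n$ come from morphisms
  $a_n$ and $b_n$ in $\D^\bd(\mod(R))$. By construction,
  $[a_n]=\phi_n$, and the kernel of $\Hom_\cT(-,b_n)$ is
  $\psi_n$.

  These morphisms form a gap with $Z=S$. Condition \ref{G1} is
  automatic, since \ref{I} holds by Lemma~\ref{l:I}. The product
  $b_ma_n \in \Ext_R^{m+n+2d}(U_n,V_m)$ vanishes in $\cT$ because
  $\phi_n \subset \psi_m$. So it is zero by \ref{B:ext}, which is
  \ref{G2}. If $w$ violated \ref{G3}, then $\theta=[w]$ would
  contradict \eqref{eq:empty}.
\end{proof}

\section{The Gorenstein case}
\label{sec:gorenstein}

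\begin{theorem}
  \label{t:main}
  Let $R$ be a Gorenstein noetherian algebra over a commutative
  noetherian ring, or let $X$ be a noetherian Gorenstein scheme
  of finite Krull dimension with enough vector bundles. Let $F$
  be the functor $\D(\mod(R)) \ra \D(\Mod(R))$ or
  $\D(\coh(X)) \ra \D(\Qcoh(X))$, respectively. The following
  conditions are equivalent.
  \begin{enumerate}
  \item \label{main:faithful} $F$ is faithful.
  \item \label{main:objects} $F$ is injective on isomorphism
    classes of objects.
  \item \label{main:type} $\widehat R_x$ has finite
    Cohen--Macaulay type for every closed point $x$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Condition \ref{I} holds by Lemma~\ref{l:I}. So
  \ref{main:faithful} and \ref{main:objects} are equivalent by
  Proposition~\ref{p:objects}.

  Assume \ref{main:type}. The self-injective dimensions of the
  rings $\widehat R_x$ have a common bound $d$. By \ref{B:mcm},
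  all these rings are $d$-syzygy-finite. Now
  Lemma~\ref{l:syzygy}\ref{syz:descent} and
  Theorem~\ref{t:positive} give \ref{main:faithful}.

  Assume \ref{main:faithful}, and let $x$ be a closed point. By
  Proposition~\ref{p:gap} there is no gap over $R_x$. By
  Theorem~\ref{t:non-isolated}, no non-maximal prime of $k_x$ is
  singular. Hence Theorem~\ref{t:infinite-type} applies to $R_x$
  and gives \ref{main:type}.
\end{proof}

Over a self-injective algebra every finitely generated module is
MCM. For artin algebras, the question of Positselski and
Schn\"urer therefore has the following answer.

\begin{corollary}
  \label{c:self-injective}
  Let $R$ be a self-injective artin algebra. Then
  $\D(\mod(R)) \ra \D(\Mod(R))$ is faithful if and only if $R$
  has finite representation type. \qed
\end{corollary}

\begin{example}
  \label{ex:rings}
  Classical results on representation type make the criterion
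  explicit.
  \begin{enumerate}
  \item For a commutative quasi-Frobenius ring $R$, the functor
    $F$ is faithful if and only if $R$ is a principal ideal ring
    \cite[Chapter~3]{LW}. For $\bC[\epsilon]/(\epsilon^2)$ and
    $\bZ/4\bZ$ it is thus faithful, although it is not full by
    \cite[Theorem~3.1]{PS}.
  \item For the group algebra of a finite group over a field of
    characteristic $p>0$, it is faithful if and only if the Sylow
    $p$-subgroups are cyclic \cite{Hig}.
  \item The integral group ring of a finite group is Gorenstein,
    and its MCM modules are the lattices. Here $F$ is faithful if
    and only if, for every prime $p$, the Sylow $p$-subgroups are
    cyclic of order at most $p^2$ \cite[\S33]{CR}.
  \end{enumerate}
\end{example}

\begin{corollary}
  \label{c:ADE}
  Let $X$ be a Gorenstein quasi-projective scheme over $\bC$.
  Then $\D(\coh(X)) \ra \D(\Qcoh(X))$ is faithful if and only if,
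  for every singular closed point $x$, the ring
  $\widehat{\mathcal{O}}_{X,x}$ is a hypersurface singularity of
  type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. In dimension zero
  this means $\bC[t]/(t^{n+1})$.
\end{corollary}

\begin{proof}
  By the theorems of Herzog \cite{Her}, Kn\"orrer \cite{Kn} and
  Buchweitz, Greuel and Schreyer \cite{BGS}, these are exactly
  the non-regular complete Gorenstein local $\bC$-algebras with
  residue field $\bC$ that have finite Cohen--Macaulay type; see
  also \cite[Chapter~9]{LW}. Apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
  \label{r:formal}
  Let $R$ be a self-injective artin algebra of infinite
  representation type. Theorem~\ref{t:infinite-type} and
  Proposition~\ref{p:gap} produce a non-zero morphism
  $f \colon M \ra N$ with $F(f)=0$, where $M$ and $N$ have
  vanishing differentials and lie in degrees $\geq 1$ and
  $\leq -1$. By the proof of Proposition~\ref{p:objects}, the
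  cone of $f$ is isomorphic to its cohomology
  $N \oplus \Sigma M$ in $\D(\Mod(R))$ but not in $\D(\mod(R))$.
  So these two complexes of finitely generated modules are
  connected by a zigzag of quasi-isomorphisms, and every such
  zigzag involves a module that is not finitely generated.
\end{remark}

\end{document}
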